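# Endomorphisms and indecomposable summands of Jacquet modules of principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that the Jacquet module of a principal series generated by the trivial $K$-type has a filtration by generalized Verma modules, and gave a sufficient condition for it to split. We find the indecomposable summands of this module for every real semisimple Lie algebra and every parameter. Each summand has a simple socle, and its endomorphism algebra is the coinvariant algebra of an explicit reflection group. In particular, Abe's condition is also necessary. For linear groups, we extend the endomorphism theorem to all minimal principal series with regular infinitesimal character. We also determine the algebra generated by the nilpotent part of the $\mathfrak a$-action for all minimal principal series and all irreducible representations of maximal Gelfand–Kirillov dimension.

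## 1. Introduction

### Notation

Let $\mathfrak g_0$ be a noncompact real semisimple Lie algebra with Cartan involution $\theta$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak s$ be its complexification, $G_{\mathbb C}$ the simply connected group of $\mathfrak g$, and $G\subset G_{\mathbb C}$ the connected subgroup with Lie algebra $\mathfrak g_0$. Every connected linear group with this Lie algebra is a quotient of $G$.

Write $G=KAN$ and $P=MAN$. Let $\Sigma$ be the restricted root system, with simple roots $\alpha_i$, Weyl group $W$, and half-sum $\rho$ counted with multiplicities. Put $S=S(\mathfrak a)=\mathbb C[\mathfrak a^*]$ and $n=\dim\mathfrak n$.

The algebra $\mathbf D$ of invariant differential operators on $G/K$ acts on the right on $\mathcal U=U(\mathfrak g)/U(\mathfrak g)\mathfrak k$. Identify $\mathbf D$ with $S^W$ by the Harish-Chandra isomorphism. For $\lambda\in\mathfrak a^*$ put
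$$U(\lambda)=\mathcal U\otimes_{\mathbf D}\mathbb C_\lambda,\qquad M(\lambda)=U(\mathfrak g)\otimes_{U(\theta\mathfrak p)}\mathbb C_{\rho+\lambda}.$$

For a finite-dimensional holomorphic representation $E$ of $P_{\mathbb C}$, let $I(E,\lambda)$ be the Harish-Chandra module of the normalized induction $\operatorname{Ind}_P^G(E\otimes e^\lambda)$. Put $I(\lambda)=I(\mathbb C,\lambda)$. Every minimal principal series has the form $I(E,\lambda)$ with $E$ irreducible. Indeed, each irreducible representation of $M$ occurs in a holomorphic representation of $G_{\mathbb C}$, and an irreducible $E$ remains irreducible under $M$.

The Jacquet module $J(V)$ is the space of $\mathfrak a$-finite vectors in $\varprojlim V/\mathfrak n^kV$. We write $J(V)_\eta$ for its generalized weight space of weight $\rho+\eta$. The nilpotent parts
$$\kappa(H)|_{J(V)_\eta}=H-(\rho+\eta)(H)\qquad(H\in\mathfrak a)$$
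commute with $\mathfrak g$. They define an algebra homomorphism $\kappa:S\to\operatorname{End}_{\mathfrak g}J(V)$.

### Previous results

Abe [A1] proved that $J(U(\lambda))$ has a filtration with quotients $M(w\lambda)$, $w\in W$. He also proved that it is their direct sum if
$$w\lambda-\lambda\notin2\mathbb Z\Sigma\quad\text{for all }w\ne1.\tag{1}$$
He observed non-splitting for $\mathfrak{sl}(2,\mathbb R)$ by direct calculation. Collingwood had treated real rank one [C1], and had obtained the filtration theorem for split groups and irreducible $U(\lambda)$ [C2].

Later Abe [A2] described the successive quotients of the Bruhat filtration for arbitrary parabolically induced representations, using twisting functors. Yom Din [Y] obtained a canonical filtration by twisted Verma modules for principal series. These general theorems describe successive quotients. To my knowledge, the indecomposable summands, their endomorphisms and the image of $\kappa$ have not been determined for general groups and parameters.

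### New results

Consider the reduced root system and root lattice
$$R=\{2\alpha:\alpha\in\Sigma,\ \alpha/2\notin\Sigma\},\qquad Q=\mathbb ZR=2\mathbb Z\Sigma .$$
The simple roots are $\gamma_i=2\alpha_i$, and we put $Q^+=\sum\mathbb Z_{\ge0}\gamma_i$. For a coset $c=\xi+Q\in\mathfrak a^*/Q$, put
$$R_c=\{\gamma\in R:\langle\xi,\gamma^\vee\rangle\in\mathbb Z\},\qquad W_c=\operatorname{Stab}_W(c),\qquad d_c=|R_c^+|.$$
Then $W_c$ is the Weyl group of $R_c$ [Hu, §3.4]. Let $\mathcal I_c\subset S$ be the ideal generated by the homogeneous $W_c$-invariants of positive degree, and let $C_c=S/\mathcal I_c$.

Call $\xi\in c$ *antidominant* if $\langle\xi,\gamma^\vee\rangle\le0$ for all $\gamma\in R_c^+$. Let $\mathcal C(\lambda)$ be the set of cosets $w\lambda+Q$, $w\in W$.

**Theorem A.** For every $\lambda\in\mathfrak a^*$ there is a decomposition $J(U(\lambda))=\bigoplus_{c\in\mathcal C(\lambda)}J_c$ with the following properties.

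1. $J_c$ has a filtration with one quotient $M(w\lambda)$ for each $w\in W$ such that $w\lambda\in c$.
2. The map $\kappa$ induces an isomorphism $C_c\cong\operatorname{End}_{\mathfrak g}(J_c)$.
3. The span of the $\mathfrak a$-eigenvectors in $J_c$ is isomorphic to $M(\lambda_c)$, where $\lambda_c$ is the antidominant element of $W\lambda\cap c$. The socle of $J_c$ is simple.

In particular, the $J_c$ are indecomposable and pairwise non-isomorphic.

Part 1 is essentially Abe's theorem, and we reprove it along the way. Parts 2 and 3 are the new assertions. With the Krull–Schmidt theorem they give a strong converse to his splitting criterion.

**Corollary.** The following are equivalent:

- condition (1) holds;
- $J(U(\lambda))\cong\bigoplus_{w\in W}M(w\lambda)$;
- at least one $M(w\lambda)$ is a direct summand of $J(U(\lambda))$;
- $\mathfrak a$ acts semisimply on $J(U(\lambda))$.

The next two theorems go beyond spherical representations.

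**Theorem B.** Let $E$ be irreducible and $\lambda$ arbitrary.

1. There is a decomposition $J(I(E,\lambda))=\bigoplus_{c\in\mathcal C(\lambda)}J_c$ such that the kernel of $\kappa:S\to\operatorname{End}_{\mathfrak g}(J_c)$ is exactly $\mathcal I_c$.
2. If $I(E,\lambda)$ has regular infinitesimal character, then $\operatorname{End}_{\mathfrak g}(J_c)\cong C_c$. Hence each $J_c$ is indecomposable.

Regularity cannot be omitted in part 2; see the end of §7.

**Theorem C.** Let $E$ be irreducible, and let $V\subset I(E,\lambda)$ be a $(\mathfrak g,K)$-submodule of Gelfand–Kirillov dimension $n$. Then the kernel of $\kappa$ on $J(V)$ is $\bigcap_{c\in\mathcal C(\lambda)}\mathcal I_c$. The largest Jordan block of any regular $H\in\mathfrak a$ on $J(V)$ has size exactly
$$1+\#\Big\{\alpha\in\Sigma^+:\ \alpha/2\notin\Sigma,\ \frac{\langle\lambda,\alpha\rangle}{\langle\alpha,\alpha\rangle}\in\mathbb Z\Big\}.$$

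By Casselman's subrepresentation theorem, this applies to every irreducible Harish-Chandra module of dimension $n$.

Theorem A(2) is analogous to Soergel's endomorphism theorem in category $\mathcal O$ [S]. The main step is to show that $C_c$ acts faithfully. We deform $\lambda$ along a line, as in Jantzen's method, and reduce faithfulness to a lower bound on the pole order of one coefficient of the Toda series. We prove that bound by a positivity argument at a shortest vector of a lattice coset.

## 2. Standard facts

We write $\operatorname{Dim}$ for Gelfand–Kirillov dimension. The letter $F$ always denotes a finite-dimensional holomorphic representation of $G_{\mathbb C}$.

Let $Y=\{y\in\mathfrak a_0:\alpha(y)\in\mathbb Z\text{ for all }\alpha\in\Sigma\}$, and put $\epsilon_y=\exp(\pi iy)\in G_{\mathbb C}$. These elements form a finite group $\Gamma$. The automorphism $\operatorname{Ad}\epsilon_y$ acts on $\mathfrak g_\alpha$ by $(-1)^{\alpha(y)}$. Hence $\Gamma$ centralizes $MA$ and normalizes $G$, $K$ and $N$. It acts trivially on $\mathbf D$, since it preserves the Harish-Chandra projection.

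Put $K^+=K\Gamma$. Then $U(\lambda)$ is a $(\mathfrak g,K^+)$-module with a $K^+$-fixed generator. We make $I(E,\lambda)$ a $(\mathfrak g,K^+)$-module by inducing from $P\Gamma$ to $G\Gamma$. The functor $I(\,\cdot\,,\lambda)$ is exact, and $I(E,\lambda)\otimes F\cong I(E\otimes F,\lambda)$.

We use the following known results.

**(F1)** Harish-Chandra modules are finitely generated over $U(\mathfrak n)$. The functor $J$ is exact and faithful on them, and takes values of finite length [W, Chapters 3–4]. There is a natural isomorphism $J(V\otimes F)\cong J(V)\otimes F$, because the filtrations $\mathfrak n^k(V\otimes F)$ and $(\mathfrak n^kV)\otimes F$ are cofinal.

**(F2)** The algebra $\mathbf D$ acts on the spherical vector of $I(\lambda)$ by evaluation at $\lambda$. The resulting map $U(\lambda)\to I(\lambda)$ is an isomorphism if $\operatorname{Re}\langle\lambda,\alpha\rangle\ge0$ for all $\alpha\in\Sigma^+$ (Kostant [K, Theorem 2.10.3]). The character of $I(\lambda)$ depends only on $W\lambda$.

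**(F3)** The $K$-invariant homogeneous polynomials of positive degree on $\mathfrak s$ generate a radical ideal. Its zero set $\mathcal N$ has dimension $n$, and the complexification of $\operatorname{Ad}K^+$ has a dense orbit in $\mathcal N$ (Kostant–Rallis [KR], where this group is called $K_\theta$).

**(F4)** The algebra $C_c$ has dimension $|W_c|$. Its top degree is $d_c$, and that graded piece is its one-dimensional socle. For $H\in\mathfrak a$, we have $H^{d_c}\ne0$ in $C_c$ exactly when $\prod_{\gamma\in R_c^+}\gamma(H)\ne0$. The $S^{W_c}$-module $S$ is free on homogeneous elements of degree at most $d_c$. Consequently every function on a $W_c$-orbit is the restriction of a polynomial of degree at most $d_c$. For any finite real reflection group, an alternating polynomial is divisible by the product of the positive roots. See [He, Chapter III, §3].

We also need that $\mathcal U$ is free over $U(\mathfrak n)\otimes\mathbf D$. By the Iwasawa decomposition, $\mathcal U\cong U(\mathfrak n)\otimes S$. For homogeneous $h\in S$ and $p\in S^W$, the right action of $p$ sends $h$ to $hp$ plus terms of lower $S$-degree. Thus a homogeneous basis of $S$ over $S^W$ is a basis of $\mathcal U$ over $U(\mathfrak n)\otimes\mathbf D$. In particular, $U(\lambda)$ is free over $U(\mathfrak n)$ of rank $|W|$.

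**Lemma 1.** If $L\ne0$ is a $(\mathfrak g,K^+)$-submodule of $U(\lambda)$, then $\operatorname{Dim}U(\lambda)/L<n$.

*Proof.* Use the filtration defined by the spherical generator. By (F3), $\operatorname{gr}U(\lambda)$ is a quotient of the reduced ring $\mathbb C[\mathcal N]$. Therefore $\operatorname{gr}(U(\lambda)/L)$ is a quotient of that ring by a nonzero $K^+$-stable ideal. Its support misses the dense orbit, and so has dimension less than $n$. ∎

## 3. The summands and tensor products

Let $V$ be a Harish-Chandra $(\mathfrak g,K^+)$-module. For $c=\xi+Q$, define
$$J_c(V)=\bigoplus_\eta\{v\in J(V)_\eta:\ \epsilon_yv=e^{\pi i(\eta-\xi)(y)}v\text{ for all }y\in Y\}.\tag{2}$$
Every character of $Y$ has the form $y\mapsto e^{\pi i\xi(y)}$ for a unique $\xi$ modulo $Q$. Hence $J(V)=\bigoplus_cJ_c(V)$.

On a vector of $\mathfrak a$-weight $\tau$ in $\mathfrak g$ or in $F$, the element $\epsilon_y$ acts by $e^{\pi i\tau(y)}$. It follows that $J_c(V)$ is a $\mathfrak g$-submodule, that $J_c$ is exact, and that
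$$J_c(V\otimes F)\cong J_c(V)\otimes F.$$
Under this isomorphism $\kappa$ becomes $\kappa\otimes1$, since $\mathfrak a$ acts semisimply on $F$.

Let $\mathcal A_c(V)\subset S$ be the kernel of $\kappa$ on $J_c(V)$. We have shown that
$$\mathcal A_c(V)\subset\mathcal A_c(V')\quad\text{if $V'$ is a subquotient of }V\otimes F.\tag{3}$$
The same holds for the kernel $\mathcal A(V)$ of $\kappa$ on all of $J(V)$. That kernel is defined for $(\mathfrak g,K)$-modules as well.

The Levi factor of $P_{\mathbb C}$ preserves the quadratic form $\langle X,\theta X\rangle$ on $\mathfrak g_\alpha$ up to a scalar. This scalar is a character which is trivial on $M\Gamma$ and equals $e^{2\alpha}$ on $A$. Thus each $\nu\in Q$ defines a character $\mathbb C_\nu$ of $P_{\mathbb C}$, and
$$I(E\otimes\mathbb C_\nu,\lambda)=I(E,\lambda+\nu)$$
as $(\mathfrak g,K^+)$-modules.

**Lemma 2.**

(a) The ideal $\mathcal A_c(I(E,\lambda))$ is the same for all irreducible $E$.

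(b) For $\nu\in Q$ we have $\mathcal A_c(U(\lambda+\nu))=\mathcal A_c(U(\lambda))$.

*Proof.* (a) Let $E$ and $E'$ be irreducible. Every irreducible representation of the Levi factor occurs in some $F$. Applying this to a constituent of $E^*\otimes E'$ gives an $F$ for which $E'$ is a composition factor of $E\otimes F$. Then $I(E',\lambda)$ is a subquotient of $I(E,\lambda)\otimes F$. Now use (3) and symmetry.

(b) Conjugating $\lambda$ and $\nu$ simultaneously by $W$, we may assume $U(\lambda)\cong I(\lambda)$. As in (a), $I(\lambda+\nu)$ is a subquotient of some $U(\lambda)\otimes F$.

Taking $K^+$-invariants is exact. So the character $\lambda+\nu$ of the commutative algebra $\mathbf D$ occurs in the finite-dimensional space $(U(\lambda)\otimes F)^{K^+}$, and has an eigenvector there. This gives a nonzero $(\mathfrak g,K^+)$-map
$$U(\lambda+\nu)\to U(\lambda)\otimes F.$$
The target is free over $U(\mathfrak n)$, as one sees by filtering $F$ with trivial $\mathfrak n$-quotients. The image therefore has dimension at least $n$. By Lemma 1 the map is injective. Again use (3) and symmetry. ∎

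## 4. Deformation

Fix a strictly dominant $\zeta\in\mathfrak a_0^*$. Put
$$\mathcal O=\mathbb C[[t]],\qquad\mathbb K=\mathbb C((t)),\qquad\mu=\lambda+t\zeta.$$
Let $\widetilde U=\mathcal U\otimes_{\mathbf D}\mathcal O$, where $\mathbf D$ acts on $\mathcal O$ by evaluation at $\mu$. Let $u$ be its spherical generator. The module $\widetilde U$ is free over $U(\mathfrak n)\otimes\mathcal O$, and
$$\overline U:=\widetilde U/\mathfrak n\widetilde U\cong S\otimes_{S^W}\mathcal O.$$
Here $H\in\mathfrak a$ acts by multiplication by $H+\rho(H)$, while $\mathfrak m$ and $\Gamma$ act trivially.

The points $w\mu$ are distinct. Hence $\mathbb K\otimes_{\mathcal O}\overline U$ is a sum of lines of weights $\rho+w\mu$, and the image of $u$ has a nonzero component in each line.

By Hensel's lemma, a finite free $\mathcal O$-module with an $\mathfrak a$-action decomposes according to its generalized weights modulo $t$. We again use the subscript $\eta$ for the part of weight $\rho+\eta$. Thus $\overline U=\bigoplus_{\xi\in W\lambda}\overline U_\xi$.

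Grade $U(\mathfrak n)$ by the height of its weights, and put $\widetilde U^k=U(\mathfrak n)_{\ge k}\widetilde U$. This filtration is cofinal with the $\mathfrak n$-adic one. By freeness, its graded pieces are sums of the modules $U(\mathfrak n)_\beta\otimes\overline U_\xi$, where $\beta$ is the adjoint weight. Only finitely many pairs $(\beta,\xi)$ have a given sum $\eta$. So $(\widetilde U/\widetilde U^k)_\eta$ stabilizes to a finite free $\mathcal O$-module $\widetilde J_\eta$, and the completion of $\widetilde U$ is $\prod_\eta\widetilde J_\eta$.

Put $\widetilde J=\bigoplus_\eta\widetilde J_\eta$. This is a $\mathfrak g$-submodule of the completion. Define $\widetilde J_c$ by (2), and define $\kappa(H)$ on $\widetilde J_\eta$ as $H-(\rho+\eta)(H)$. Then $\kappa$ commutes with $\mathfrak g$, and
$$\widetilde J_c/t\widetilde J_c=J_c(U(\lambda))$$
compatibly with $\kappa$.

Lift each $\overline U_\xi$ isomorphically to an $\mathcal O$-submodule $B_\xi\subset\widetilde J_\xi$ of $\Gamma$-fixed vectors. Multiplication $\bigoplus_\xi U(\mathfrak n)\otimes B_\xi\to\widetilde J$ is bijective on graded pieces, hence on each weight space. Comparing with (2) gives
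$$\widetilde J_c=\bigoplus_{\xi\in W\lambda\cap c}U(\mathfrak n)\otimes B_\xi.\tag{4}$$
In particular, $J_c(U(\lambda))\ne0$ exactly when $c\in\mathcal C(\lambda)$.

**Lemma 3.** Suppose $\lambda\in c$.

(a) $J_c(U(\lambda))$ has a filtration with quotients $M(w\lambda)$, $w\in W_c$. Its first nonzero term is $M(\lambda_c)$.

(b) We have $\mathbb K\otimes_{\mathcal O}\widetilde J_c=\bigoplus_{w\in W_c}M_{\mathbb K}(w\mu)$, where $M_{\mathbb K}$ denotes the generalized Verma module over $\mathbb K$. For $f\in S$, the operator $\kappa(f)$ acts on the $w$-th summand by $f(tw\zeta)$.

(c) $\mathcal I_c\subset\mathcal A_c(U(\lambda))$.

*Proof.* List the distinct elements $\xi_1,\dots,\xi_r$ of $W\lambda\cap c=W_c\lambda$ in nondecreasing order of $\operatorname{Re}\langle\xi,\zeta\rangle$. Since $W_c\lambda\subset\lambda_c+Q^+$, we have $\xi_1=\lambda_c$. Put $J^i=\bigoplus_{j\le i}U(\mathfrak n)B_{\xi_j}$. Comparing weights in (4) gives
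$$\theta(\mathfrak n)B_{\xi_i}\subset J^{i-1},\qquad(\mathfrak m+\mathfrak a)B_{\xi_i}\subset B_{\xi_i}+\mathfrak nJ^{i-1}.$$
By induction $J^i$ is a $\mathfrak g$-submodule. By (4),
$$J^i/J^{i-1}\cong U(\mathfrak g)\otimes_{U(\theta\mathfrak p)}\overline U_{\xi_i}.$$
These quotients are $\mathcal O$-free. Reducing modulo $t$ and triangularizing the $\mathfrak a$-action proves (a).

Over $\mathbb K$ we obtain a filtration with quotients $M_{\mathbb K}(w\mu)$. On these, $\kappa(\mathfrak a)$ acts by the distinct characters $tw\zeta$. The generalized eigenspaces of $\kappa(\mathfrak a)$ split the filtration, which proves (b).

A homogeneous $W_c$-invariant $f$ therefore acts on $\widetilde J_c$ by $t^{\deg f}f(\zeta)$. This proves (c). ∎

## 5. A pole of the Toda series

For $\nu\in Q$ and $z\in\mathfrak a^*$, put
$$q_\nu(z)=\langle z+\nu,z+\nu\rangle-\langle z,z\rangle.$$
This is an affine function of $z$. Define rational functions $a_\nu$ by $a_0=1$, by $a_\nu=0$ for $\nu\notin Q^+$, and by
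$$q_\nu a_\nu=\sum_ia_{\nu-\gamma_i}\qquad(0\ne\nu\in Q^+).\tag{5}$$
This is the recursion for series solutions of the quantum Toda equation, familiar from class one Whittaker functions [Ha]. We use only the recursion.

Put $d_\lambda=\#\{\gamma\in R^+:\langle\lambda,\gamma\rangle=0\}$. Let $\operatorname{val}$ denote the $t$-adic valuation.

**Lemma 4.** For every coset $c$ there are an antidominant $\lambda\in c$ and a $\nu\in Q^+$ such that
$$\operatorname{val}a_\nu(\lambda+t\zeta)\le d_\lambda-d_c.$$

*Proof.* **Step 1: a real comparison point.** Let $\mathfrak z\subset\mathfrak a_0^*$ be the orthogonal complement of $R_c$. It is spanned by $Q\cap\mathfrak z$. Choose $\lambda_0\in c$ and put $Z_0=\lambda_0+\mathfrak z_{\mathbb C}$.

The pairings of $\lambda_0$ with the coroots of $R_c$ are integers. Hence $Z_0$ is the complexification of a real affine space, and $W_c$ preserves $z+Q$ for every $z\in Z_0$.

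Consider the countably many affine functions $z\mapsto q_\tau(z+\eta)$, with $\tau,\eta\in Q$. Choose a real point $x_*\in Z_0$ such that any of these functions which vanishes at $x_*$ vanishes on all of $Z_0$.

Let $x=x_*+\eta$ have minimal Euclidean norm in $x_*+Q$. Applying an element of $W_c$ and changing $\eta$ accordingly, we may assume $\langle x,\gamma^\vee\rangle\le0$ for all $\gamma\in R_c^+$. Put $Z=Z_0+\eta$. For every $\tau\in Q$,
$$q_\tau(x)\ge0,\quad\text{and}\quad q_\tau(x)=0\ \text{ implies }\ q_\tau|_Z=0.\tag{6}$$

The set $c\cap Z$ contains $\lambda_0+\eta+(Q\cap\mathfrak z)$, so it is Zariski dense in $Z$. Each $\lambda\in c\cap Z$ has the same pairings with $R_c$ as $x$, and is therefore antidominant. Every root orthogonal to such a $\lambda$ belongs to $R_c$. Hence
$$m:=\#\{\gamma\in R_c^+:\langle x,\gamma\rangle<0\}=d_c-d_\lambda\qquad(\lambda\in c\cap Z).$$

**Step 2: a chain of resonances.** Start at $x_0=x$. If $x_j$ is not dominant for $R_c^+$, reflect it in a simple root of $R_c^+$ with which it pairs negatively, and call the result $x_{j+1}$. Each step lowers by exactly one the number of roots in $R_c^+$ with negative pairing. We obtain $x_0,\dots,x_m$ with
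$$x_{j+1}-x_j\in Q^+\setminus\{0\},\qquad q_{x_j-x}(x)=0.$$
Put $\nu=x_m-x$.

**Step 3: positivity.** A *path* is a sequence $0=\nu_0,\nu_1,\dots,\nu_k=\nu$ whose successive differences are simple roots $\gamma_i$. Iterating (5) gives
$$a_\nu(z+t\zeta)=\sum_{\text{paths}}\ \prod_{j=1}^k\frac1{q_{\nu_j}(z)+2t\langle\zeta,\nu_j\rangle}.$$
Call $\nu_j$, for $j\ge1$, *resonant* if $q_{\nu_j}(x)=0$. Let $m'$ be the largest number of resonant vertices on a path. There is a path through all the points $x_j-x$, so $m'\ge m$.

Let $Z'\subset Z$ be the Zariski open set where $q_\tau\ne0$ for each of the finitely many nonresonant vertices $\tau$ of paths. It contains $x$. By (6), for $z\in Z'$ the series $t^{m'}a_\nu(z+t\zeta)$ lies in $\mathcal O$ and has constant term
$$\varphi(z)=\sum_{\substack{\text{paths with $m'$}\\ \text{resonant vertices}}}\ \prod_{\nu_j\text{ resonant}}\frac1{2\langle\zeta,\nu_j\rangle}\prod_{\nu_j\text{ nonresonant}}\frac1{q_{\nu_j}(z)}.$$
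At $z=x$ this is a nonempty sum of positive numbers. Thus $\varphi$ is a nonzero regular function on $Z'$. By Zariski density, $\varphi(\lambda)\ne0$ for some $\lambda\in c\cap Z'$. For this $\lambda$ the valuation of $a_\nu(\lambda+t\zeta)$ is $-m'\le-m$. ∎

## 6. Proof of Theorem A

**Proposition 5.** If $c\in\mathcal C(\lambda)$, then $\mathcal A_c(U(\lambda))=\mathcal I_c$.

*Proof.* We have $U(w\lambda)=U(\lambda)$. By Lemma 2(b), we may therefore replace $\lambda$ by any element of $c$. Take the antidominant element supplied by Lemma 4, and write $d=d_c$.

Let $e$ be the projection of $\mathbb K\otimes\widetilde J_c$ onto $M_{\mathbb K}(\mu)$. By (F4), there is a polynomial $p=\sum_{k\le d}p_k$, with $p_k$ homogeneous of degree $k$, such that $p(w\zeta)=\delta_{w,1}$ for $w\in W_c$. Lemma 3(b) gives
$$e=\sum_{k\le d}t^{-k}\kappa(p_k).$$

Suppose that the inclusion in Lemma 3(c) is strict. Then the socle of $C_c$ kills $J_c(U(\lambda))$, so $\kappa(p_d)\widetilde J_c\subset t\widetilde J_c$. Consequently
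$$t^{d-1}e\widetilde J_c\subset\widetilde J_c.\tag{7}$$
We shall contradict this using the weight components of the spherical vector.

For $\nu\in Q$, let $u_\nu\in\widetilde J_{\lambda+\nu}$ be the component of $u$ in the completion. It is $\Gamma$-fixed, so it lies in $\widetilde J_c$. Since $W_c\lambda\subset\lambda+Q^+$, formula (4) shows that $u_\nu=0$ unless $\nu\in Q^+$. It also shows that
$$B_\lambda=(\widetilde J_c)_\lambda\cong\overline U_\lambda$$
as $\mathfrak a$-modules.

Thus $u_0$ generates $B_\lambda$ over $\mathcal O\otimes S$. It has a nonzero component in $M_{\mathbb K}(w\mu)$ for each $w$ in the stabilizer $W_\lambda$. In particular, $v=eu_0$ is a free generator of $M_{\mathbb K}(\mu)$ over $\mathbb K\otimes U(\mathfrak n)$.

We claim that
$$b\in\mathbb K,\ bv\in B_\lambda\quad\Longrightarrow\quad\operatorname{val}b\ge d_\lambda.\tag{8}$$
Write $bv=\kappa(f)u_0$ with $f\in\mathcal O\otimes S$. Comparing components gives $f(tw\zeta)=b\,\delta_{w,1}$ for $w\in W_\lambda$. Hence
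$$b=\sum_{w\in W_\lambda}\det(w)f(tw\zeta).$$
The group $W_\lambda$ is a reflection group with $d_\lambda$ positive roots. By (F4), this sum is divisible by $t^{d_\lambda}$, which proves (8).

Now write $eu_\nu=\Phi_\nu v$, with $\Phi_\nu\in\mathbb K\otimes U(\mathfrak n)$ and $\Phi_0=1$. For $\alpha\in\Sigma^+$, choose a basis $X_{\alpha,j}$ of $\mathfrak g_\alpha$ that is orthonormal for $-\langle\cdot,\theta\,\cdot\rangle$. The Casimir element satisfies
$$\Omega\equiv\Omega_{\mathfrak a}+2\sum_{\alpha,j}X_{\alpha,j}^2\pmod{U(\mathfrak g)\mathfrak k},$$
where $\Omega_{\mathfrak a}\in U(\mathfrak a)$ acts on the weight $\rho+\eta$ by $\langle\eta,\eta\rangle-\langle\rho,\rho\rangle$.

We also have $\Omega u=(\langle\mu,\mu\rangle-\langle\rho,\rho\rangle)u$. Take the component of this equation in $\widetilde J_{\lambda+\nu}$ and apply $e$. The vector $eu_\nu$ has weight $\rho+\mu+\nu$, so
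$$q_\nu(\mu)\Phi_\nu=-2\sum_{\alpha,j}X_{\alpha,j}^2\Phi_{\nu-2\alpha}.$$

Choose a character $\psi$ of $\mathfrak n$ that vanishes on the nonsimple root spaces and satisfies $-2\sum_j\psi(X_{\alpha_i,j})^2=1$ for every $i$. Applying $\psi$ to the last equation gives the recursion (5). Since $q_\nu(\mu)\ne0$ for $0\ne\nu\in Q^+$, we obtain $\psi(\Phi_\nu)=a_\nu(\mu)$.

By (7), the vector $t^{d-1}\Phi_\nu v$ lies in $\widetilde J_c$. It also lies in the $\mathbb K$-span of $U(\mathfrak n)\otimes B_\lambda$, which is a direct summand in (4). Hence it lies in $U(\mathfrak n)\otimes B_\lambda$. Applying $\psi\otimes1$ gives
$$t^{d-1}a_\nu(\mu)v\in B_\lambda.$$
By (8), $\operatorname{val}a_\nu(\mu)\ge d_\lambda-d+1$ for every $\nu$. This contradicts Lemma 4. ∎

*Proof of Theorem A.* Put $J_c=J_c(U(\lambda))$. Part 1 is Lemma 3(a). Write $C=C_c$, let $C_+$ be its maximal ideal, and let $\omega$ span its socle.

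Let $\mathbb L$ be the division ring of fractions of the Noetherian domain $U(\mathfrak n)$. The *rank* of a $U(\mathfrak n)$-module $V$ is the dimension of $\mathbb L\otimes_{U(\mathfrak n)}V$. Rank is additive in exact sequences. By part 1, $J_c$ is free of rank $|W_c|=\dim C$.

By Proposition 5, there is $v\in J_c$ with $\kappa(\omega)v\ne0$. Consider the map
$$\mathbb L\otimes_{\mathbb C}C\to\mathbb L\otimes_{U(\mathfrak n)}J_c,\qquad l\otimes f\mapsto l\otimes\kappa(f)v.\tag{9}$$
Its kernel is $C$-stable. If nonzero, the kernel would contain a nonzero element killed by $C_+$, that is, an element $l\otimes\omega$. This is impossible because $J_c$ is torsion-free. By dimension, (9) is an isomorphism. It follows that
$$J_c/\kappa(C_+)J_c\qquad\text{and}\qquad J_c^0=\{v\in J_c:\kappa(C_+)v=0\}$$
both have rank one.

Each $M(\xi)$ has finite length and is free of rank one. Any two nonzero submodules of it therefore intersect, so its socle is simple.

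*Part 3.* The submodule $J_c^0$ is the span of the $\mathfrak a$-eigenvectors. It contains the first term $M(\lambda_c)$ of the filtration. The quotient $J_c^0/M(\lambda_c)$ has rank zero and lies in the free module $J_c/M(\lambda_c)$, so it vanishes.

The nilpotent endomorphisms $\kappa(H)$ preserve every submodule, and so kill every simple submodule. Thus the socle of $J_c$ is the socle of $M(\lambda_c)$.

*Part 2.* We first show that $\dim\operatorname{Hom}_{\mathfrak g}(J_c,M(\xi))\le1$ for every $\xi$. Since $\mathfrak a$ acts semisimply on $M(\xi)$, every such map factors through $J_c/\kappa(C_+)J_c$. This module has rank one, so the kernel of any nonzero map from it to $M(\xi)$ is its torsion submodule. Hence all nonzero maps $J_c\to M(\xi)$ have the same kernel.

Let $f$ and $g$ be two such maps, and let $L$ be the socle of $M(\xi)$. Both images contain $L$. By Schur's lemma, the isomorphism $gf^{-1}:\operatorname{im}f\to\operatorname{im}g$ acts on $L$ by a scalar $b$. Then $g-bf$ kills $f^{-1}(L)$, which strictly contains $\ker f$. Therefore $g-bf=0$.

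The filtration in part 1 now gives $\dim\operatorname{End}_{\mathfrak g}(J_c)\le|W_c|$. Proposition 5 embeds $C$, of dimension $|W_c|$, in this algebra. This proves part 2.

Since $C$ is local, $J_c$ is indecomposable. The weights of $J_c/\mathfrak nJ_c$ are $\rho+(W\lambda\cap c)$, so different cosets give non-isomorphic modules. ∎

## 7. Proof of Theorem B

Choose $\nu\in Q$ so that $\operatorname{Re}\lambda+\nu$ is dominant. By Lemma 2(a) and (F2),
$$\mathcal A_c(I(E,\lambda))=\mathcal A_c(I(\mathbb C_\nu,\lambda))=\mathcal A_c(U(\lambda+\nu)).$$
The right side is $\mathcal I_c$ if $c\in\mathcal C(\lambda)$, and is $S$ otherwise. This proves part 1.

For part 2, we show that $\dim\operatorname{End}_{\mathfrak g}J_c(I(E,\lambda))$ is the same for all irreducible $E$ giving a regular infinitesimal character. This suffices. For $\nu$ sufficiently dominant, $E=\mathbb C_\nu$ gives a regular infinitesimal character, and the dimension is $|W_c|$ by Theorem A. Part 1 then identifies the algebra with $C_c$.

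**Parameters.** Extend $\mathfrak a$ to a Cartan subalgebra by a Cartan subalgebra of $\mathfrak m$. Let $\Lambda$ be the weight lattice of $G_{\mathbb C}$. Let $\Delta_M^+$ be a positive system for $\mathfrak m$, with half-sum $\rho_M$. Put $\mathcal X=\lambda+\rho_M+\Lambda$, and let $\mathcal X^+$ consist of its strictly $\Delta_M^+$-dominant elements.

For $\chi\in\mathcal X^+$, write $I_\chi=I(E,\lambda)$, where $E$ has highest weight $\chi-\rho_M-\lambda$. The infinitesimal character of $I_\chi$ is $\chi$.

All elements of $\mathcal X$ have the same integral roots, and these include the roots of $\mathfrak m$. The words *chamber* and *wall* refer to this integral root system. The $\Delta_M^+$-dominant chambers fill a convex cone. Any two of them are therefore joined by a sequence of adjacent chambers inside that cone.

Each of these chambers contains a point of $\mathcal X^+$. So does the relative interior of the common face of two adjacent ones. Indeed, if the face lies in $\beta^\perp$, then $\mathcal X$ meets $\beta^\perp$ because $\langle\Lambda,\beta^\vee\rangle=\mathbb Z$. We may then add a large integral weight from the interior of the face. It is thus enough to compare parameters in one chamber, and parameters related by reflection in such a face.

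**Translation.** Let $\chi\in\mathcal X^+$ be regular. Let $\chi'\in\mathcal X^+$ lie either in the same chamber, or in the relative interior of a codimension-one face with reflection $s$. Let $F$ be irreducible with extreme weight $\chi'-\chi$. Consider the translation functors
$$T=\operatorname{pr}_{\chi'}(\,\cdot\otimes F),\qquad T'=\operatorname{pr}_\chi(\,\cdot\otimes F^*)$$
between modules with generalized infinitesimal characters $\chi$ and $\chi'$. They are exact and adjoint on both sides. By §3, these functors and their adjunctions commute with $J_c$.

The standard weight lemma [Hu, §7.5] says that $\tau=\chi'-\chi$ is the only weight of $F$ for which $\chi+\tau$ is conjugate to $\chi'$. Hence, if $\tau$ is a weight of $F^*$ and $\chi'+\tau$ is conjugate to $\chi$, then $\chi'+\tau=w\chi$ for some $w$ fixing $\chi'$. All these weights are extreme, and so have multiplicity one.

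Filter the inducing representations, tensored with $F$ or $F^*$, by $P_{\mathbb C}$-submodules with irreducible quotients. Weyl's character formula for the Levi factor identifies the quotients that survive the projection.

If $\chi'$ lies in the same chamber, we obtain $TI_\chi\cong I_{\chi'}$ and $T'I_{\chi'}\cong I_\chi$. By adjunction, $\operatorname{End}_{\mathfrak g}J_c(I_\chi)$ and $\operatorname{End}_{\mathfrak g}J_c(I_{\chi'})$ have the same dimension.

If $\chi'$ lies on a face, we obtain $TI_\chi\cong I_{\chi'}\cong TI_{s\chi}$ and an exact sequence
$$0\to I_1\xrightarrow{\,i\,}T'I_{\chi'}\xrightarrow{\,p\,}I_2\to0,\tag{10}$$
where $I_1,I_2$ are $I_\chi,I_{s\chi}$ in some order.

We claim that the adjoint maps $i^\flat:TI_1\to I_{\chi'}$ and $p^\sharp:I_{\chi'}\to TI_2$ are isomorphisms. They are nonzero because $i$ and $p$ are nonzero.

Tensor products, filtrations by subbundles, projections by the centre of $U(\mathfrak g)$ and adjunctions all make sense for sheaves of smooth sections on $G/P$. Under the identifications $TI_j\cong I_{\chi'}$, both maps therefore come from $G$-equivariant endomorphisms of the sheaf of sections defining $I_{\chi'}$.

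By Peetre's theorem, such an endomorphism is a differential operator. Invariant differential operators correspond to homomorphisms of the generalized Verma modules induced from the dual fibres [CS, §1.4]. Here that Verma module is a highest weight module, so its endomorphisms are scalars. Both maps are thus nonzero scalars, which proves the claim.

**Comparison across the face.** Apply $J_c$ to (10), and write the result as
$$0\to V_1\xrightarrow{\,i\,}T'V'\xrightarrow{\,p\,}V_2\to0.$$
Let $\mathcal E$ be the algebra of those $g\in\operatorname{End}_{\mathfrak g}V'$ for which $T'g$ preserves $i(V_1)$. It maps to $\operatorname{End}_{\mathfrak g}V_1$ by restriction, and to $\operatorname{End}_{\mathfrak g}V_2$ by passage to the quotient.

For $f_j\in\operatorname{End}_{\mathfrak g}V_j$ and $g\in\operatorname{End}_{\mathfrak g}V'$, adjunction gives
$$if_1=(T'g)i\iff i^\flat\circ Tf_1=g\circ i^\flat,$$
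$$f_2p=p(T'g)\iff Tf_2\circ p^\sharp=p^\sharp\circ g.$$
Since $i^\flat$ and $p^\sharp$ are invertible, each equation has a unique solution $g$ for a given $f_j$. This solution lies in $\mathcal E$. Thus
$$\operatorname{End}_{\mathfrak g}V_1\cong\mathcal E\cong\operatorname{End}_{\mathfrak g}V_2,$$
and Theorem B follows. ∎

**Remark.** The group $SU(2,1)$ has a unitary principal series $I(E,\lambda)$ that is a sum of two limits of discrete series. Its infinitesimal character is integral and $\rho_M=0$, so $\lambda\in\Lambda\cap\mathfrak a^*=Q$. There is then only one coset $c$, and $J_c$ is decomposable. So Theorem B(2) fails without regularity, although Theorem A needs no such assumption.

## 8. Proof of Theorem C

Put $\mathcal I=\bigcap_{c\in\mathcal C(\lambda)}\mathcal I_c$. Theorem B(1) gives $\mathcal I\subset\mathcal A(V)$. We prove the reverse inclusion.

For sufficiently dominant $\nu\in Q$, the highest weight of $E\otimes\mathbb C_\nu$ is dominant for $\mathfrak g$. Then $E\otimes\mathbb C_\nu\cong F^{\mathfrak n}$ for some $F$, and
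$$V\subset I(\lambda-\nu)\otimes F.$$
Let $V'$ be the image of the adjoint map $V\otimes F^*\to I(\lambda-\nu)$. Since $V\subset V'\otimes F$, the module $V'$ has a composition factor $L_0$ of dimension $n$. By (3), $\mathcal A(V)\subset\mathcal A(L_0)$.

By (F2), $L_0$ is also a composition factor of $U=U(\lambda-\nu)$. Let $L$ be a simple $(\mathfrak g,K^+)$-submodule of $U$. Lemma 1 gives $\operatorname{Dim}U/L<n$, so $L_0$ occurs in $L$. By Clifford theory, $L$ is a direct sum of $\Gamma$-conjugates of $L_0$. Since $\Gamma$ fixes $\mathfrak a$ and normalizes $\mathfrak n$, we have $\mathcal A(L_0)=\mathcal A(L)$.

Let $f\in\mathcal A(L)$. Then $\kappa(f)J(U)$ is both a submodule of $J(U)$ and a quotient of $J(U/L)$. We compare the total dimensions of the weight spaces with $\operatorname{Re}\langle\eta,\zeta\rangle\le k$.

For $J(U/L)$, these weight spaces inject into $(U/L)/\mathfrak n^{k'}(U/L)$ for some $k'=O(k)$. That quotient is spanned by applying elements of $U(\mathfrak n)$ of degree at most $k'$ to a fixed finite generating set. Its dimension is therefore $O(k^{n-1})$.

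On the other hand, $J(U)$ is free over $U(\mathfrak n)$. Any nonzero submodule contains a free $U(\mathfrak n)$-module on a weight vector. Its corresponding total dimension is thus at least a positive multiple of $k^n$ for large $k$.

It follows that $\kappa(f)J(U)=0$. Hence
$$\mathcal A(V)\subset\mathcal A(L)\subset\mathcal A(U)=\mathcal I.$$

Finally, the numbers $d_c$ for $c\in\mathcal C(\lambda)$ have a common value $d$. For regular $H$, (F4) gives $H^d\notin\mathcal I$ and $H^{d+1}\in\mathcal I$. The largest Jordan block therefore has size $d+1$. The stated formula follows from $\langle\lambda,(2\alpha)^\vee\rangle=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$. ∎
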